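\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{exa}[lma]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\tr}{tr}

\title{Random series and Haar unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L51; Secondary 47B80.}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that the traces admitting a Haar unitary are exactly the diffuse ones.
The \ca{} need not be separable or unital, and the trace need not be faithful.

The proof rests on a general fact: if self-adjoint operators $b_1,b_2,\ldots$ on a separable Hilbert space have summable norms and span a weakly dense subspace of a von Neumann algebra $M$, then almost surely all eigenprojections of the random series $\sum_k t_kb_k$ are minimal in $M$.
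This follows from one orthogonality relation and Fubini's theorem.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

Consider a tracial state $\tau$ on a unital \ca{} $A$.
By a \emph{Haar unitary} one means a unitary $u\in A$ whose moments $\tau(u^k)$ vanish for all integers $k\neq0$.
One calls $\tau$ \emph{diffuse} if its normal extension to $A^{**}$ is zero on all minimal projections.
Thiel proved the following result, and he applied it to reduced group \ca{s} and reduced free products; see \cite[Theorem~5.4]{Thi}.

\begin{thmIntro}[Thiel; see \ref{prp:main}]
\label{thmA}
These conditions on $\tau$ are equivalent:
\begin{enumerate}
\item
$\tau$ is diffuse;
\item
zero is the only trace $\sigma\leq\tau$ that factors through a finite-dimensional quotient of $A$;
\item
on some unital (maximal) abelian subalgebra $C(X)\subseteq A$, the trace $\tau$ is given by a diffuse measure;
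\item
$A$ contains a Haar unitary.
\end{enumerate}
\end{thmIntro}

The difficulty is to find, for diffuse $\tau$, a self-adjoint element whose distribution has no atoms and which lies in $A$ rather than in a weak closure of $A$.
The point of this note is that no construction is needed: for separable $A$, an element chosen at random will do.
This is an instance of a fact that involves no trace.

\begin{thmIntro}[\ref{prp:random}]
\label{thmB}
Let $M$ be a von Neumann algebra on a separable Hilbert space, and let $b_1,b_2,\ldots\in M$ be self-adjoint elements with weakly dense linear span and with $\sum_k\|b_k\|<\infty$.
Then, for almost every $t\in[0,1]^\NN$, every eigenprojection of $\sum_kt_kb_k$ is a minimal projection of $M$.
\end{thmIntro}

If $M$ has no minimal projections, the series thus almost surely has no eigenvalues.
We prove Theorem~\ref{thmB} in Section~\ref{sec:random}.
Section~\ref{sec:diffuse} contains the standard reformulations of diffuseness and the reduction to separable algebras.
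In Section~\ref{sec:Haar}, we deduce the full statement of \cite[Theorem~5.4]{Thi}, which allows nonunital algebras and has three further conditions.

We know of two earlier arguments for the difficult step.
Thiel's proof, in \cite[Sections~2--4]{Thi}, works with open projections.
It shows that their traces leave no gaps, interpolates between compactly contained ones, builds a path of them by a dyadic induction, and converts this path into a positive element.
For separable, unital algebras, the step is also contained in an older result of Phillips, \cite[Proposition~2.8]{Phi}, according to which a generic positive contraction has diffuse distribution.
Phillips cuts projections in the weak closure into pieces of small trace, approximates in norm by elements with small spectral projections, and returns to $A$ using the continuity of functional calculus in the $2$-norm; see \cite[Lemmas~2.4--2.7]{Phi}.
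A category argument then removes the atoms.

Both arguments reach the desired element through better and better approximate solutions.
The proof below has no approximate solutions and no estimates.
It never subdivides a projection, and it uses neither open projections, nor Baire's theorem, nor Kaplansky's density theorem.
We do not treat the separate results of \cite{Thi} on nontracial, nowhere scattered functionals.

\subsection*{Methods}

Our starting point is the abelian case, which goes back to \cite[Proposition~4.1(i)]{DHR}.
For metrizable $X$, Elliott, Li and Niu, \cite[Lemma~2.6]{ELN}, prove it with a random series $a\in C(X)$: two fixed, distinct points almost surely satisfy $a(x)-a(y)\neq0$, and Fubini's theorem on $X\times X$ does the rest.
We borrow the random series from them.

The noncommutative counterpart of $a(x)-a(y)$ is $a\otimes1-1\otimes a$.
The idea of detecting multiple eigenvalues on the tensor square, varying one random coefficient at a time, appears for matrices in work of Aizenman and Warzel, \cite[Lemma~B.1]{AW}.
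The principle that degenerate eigenvalues are exceptional is due to von Neumann and Wigner, \cite{vNW}.

In our setting there are neither points nor determinants.
We replace them by Lemma~\ref{prp:pencil}: for self-adjoint $x$ and $y$, the compression of $y$ to the kernel of $x+sy$ is zero for all but countably many $s$.
The reason is the classical fact that these kernels are mutually orthogonal for the form defined by $y$.
Applied on the tensor square, the lemma shows that each $b_k$ compresses to a scalar on each eigenspace of the random series, and this is Theorem~\ref{thmB}.

\subsection*{Notation}

A \emph{trace} on a \ca{} $A$ is a bounded, positive, tracial functional.
We use the same letter for a trace $\tau$ and for its normal extension to $A^{**}$, so that $\tau(1)=\|\tau\|$.
We set $\widetilde{A}:=A+\CC1\subseteq A^{**}$, which equals $A$ in the unital case.
The \emph{distribution} of a self-adjoint $a\in\widetilde{A}$ is the measure $\mu_a$ on $\RR$ with $\int f\,d\mu_a=\tau(f(a))$ for continuous $f$.
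Ideals are closed and two-sided, unital subalgebras share the unit, and $\tr_n$ is the normalized trace on $M_n(\CC)$.

A nonzero projection $p$ in a von Neumann algebra $M$ is \emph{minimal} if $pMp=\CC p$, and $M$ is \emph{diffuse} if it has no such projections.
A Radon measure is \emph{diffuse} if all points have measure zero.
Operators on Hilbert spaces are bounded.
The \emph{eigenprojections} of a self-adjoint operator $a$ are the projections onto the nonzero spaces $\ker(a-\lambda)$, for $\lambda\in\RR$.

%==========================================================================
\section{Eigenprojections of random series}
\label{sec:random}

This section contains the core of the proof.
We equip $[0,1]^\NN$ with the product of Lebesgue measures.

\begin{lma}
\label{prp:pencil}
Let $x$ and $y$ be self-adjoint operators on a separable Hilbert space.
For $s\in\RR$, let $P_s$ be the projection onto $\ker(x+sy)$.
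Then the set $S:=\{s\in\RR: P_syP_s\neq0\}$ is countable.
\end{lma}
\begin{proof}
For each $s\in S$, pick $\eta_s\in\ker(x+sy)$ with $\langle y\eta_s,\eta_s\rangle\neq0$.
For $r,s\in S$, we have
\[
(s-r)\langle y\eta_s,\eta_r\rangle
=\langle(x+sy)\eta_s,\eta_r\rangle-\langle\eta_s,(x+ry)\eta_r\rangle
=0.
\]
Hence, the open set $\{\zeta:\langle y\eta_s,\zeta\rangle\neq0\}$ contains $\eta_r$ if and only if $r=s$.
The vectors $\eta_s$ are therefore distinct and form a discrete subset of a separable metric space.
Such a set is countable.
\end{proof}

\begin{thm}
\label{prp:random}
Let $M$ be a von Neumann algebra on a separable Hilbert space~$H$, and let $b_1,b_2,\ldots\in M$ be self-adjoint elements with weakly dense linear span and with $\sum_k\|b_k\|<\infty$.
Then, for almost every $t\in[0,1]^\NN$, every eigenprojection of $a_t:=\sum_kt_kb_k$ is a minimal projection of $M$.
\end{thm}
\begin{proof}
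For $b\in M$, consider the operator $D(b):=b\otimes1-1\otimes b$ on $H\otimes H$.
Let $P_t$ be the projection onto $\ker D(a_t)$, and set
\[
E_k:=\big\{t\in[0,1]^\NN : P_tD(b_k)P_t\neq0\big\}.
\]
The map $t\mapsto a_t$ is norm-continuous, and $P_t$ is the strong limit of $\exp(-nD(a_t)^2)$ as $n\to\infty$.
Thus, $t\mapsto\langle D(b_k)P_t\zeta,P_t\zeta\rangle$ is a Borel function for each $\zeta\in H\otimes H$.
Letting $\zeta$ run through a countable dense set, we see that $E_k$ is a Borel set.

If all coordinates other than $t_k$ are fixed, then $D(a_t)=x+t_kD(b_k)$ with a fixed self-adjoint $x$.
By Lemma~\ref{prp:pencil}, only countably many values of $t_k$ give a point of $E_k$.
By Fubini's theorem, $E_k$ is a null set.

Now let $t\notin\bigcup_kE_k$, and let $p\in M$ be an eigenprojection of $a_t$.
Since $a_tp$ is a multiple of $p$, we have $D(a_t)(p\otimes p)=0$, that is, $p\otimes p\leq P_t$.
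For every $k$, we get
\[
pb_kp\otimes p-p\otimes pb_kp=(p\otimes p)D(b_k)(p\otimes p)=0,
\]
and hence $pb_kp\in\CC p$.
Since the $b_k$ span a weakly dense subspace, $pMp=\CC p$.
\end{proof}

%==========================================================================
\section{Diffuse traces}
\label{sec:diffuse}

In this section, we collect the reformulations of diffuseness that occur in Thiel's theorem, and we show that a diffuse trace remains diffuse on a suitable separable subalgebra.
Lemma~\ref{prp:soft} uses only basic facts about the bidual.
The last step of its proof is the argument of \cite[Lemma~5.1]{Thi}.

\begin{pgr}
\label{pgr:bidual}
Let $\tau$ be a trace on a \ca{} $A$, with GNS-triple $(\pi_\tau,H_\tau,\xi_\tau)$.
The support of $\tau$ is a central projection $z_\tau\in A^{**}$: the trace is faithful on $z_\tau A^{**}$ and zero on $(1-z_\tau)A^{**}$.
The normal extension of $\pi_\tau$ maps $z_\tau A^{**}$ isomorphically onto $\pi_\tau(A)''$.

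For an ideal $I\subseteq A$, let $z_I\in A^{**}$ be the central projection with $I^{**}=z_IA^{**}$.
Then $\|\tau|_I\|=\tau(z_I)$, and $(J/I)^{**}\cong(z_J-z_I)A^{**}$ for ideals $I\subseteq J$.

A \ca{} is \emph{scattered} if each of its positive functionals is supported on the supremum of the minimal projections of the bidual.
Following \cite[Definition~3.5]{Thi}, we call $\tau$ \emph{nowhere scattered} if $\|\tau|_I\|=\|\tau|_J\|$, that is, $\tau(z_J-z_I)=0$, whenever $I\subseteq J$ are ideals of $A$ with $J/I$ scattered.
\end{pgr}

\begin{lma}
\label{prp:soft}
For a trace $\tau$ on a \ca{} $A$, these conditions are equivalent:
\begin{enumerate}
\item
$\tau$ is diffuse;
\item
$\pi_\tau(A)''$ is diffuse;
\item
$\tau$ is nowhere scattered;
\item
zero is the only trace $\sigma\leq\tau$ that factors through a finite-dimensional quotient of $A$.
\end{enumerate}
If they fail, then there are $m,n\geq1$ and a surjective ${}^*$-homomorphism $\rho\colon A\to M_n(\CC)$ with $\tr_n\circ\rho\leq m\tau$.
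\end{lma}
\begin{proof}
A minimal projection of $A^{**}$ lies under $z_\tau$ or under $1-z_\tau$, and it has nonzero trace exactly in the first case.
Hence, (1) and~(2) are equivalent.

Assume~(1), and let $J/I$ be scattered.
The restriction of $\tau$ to $(z_J-z_I)A^{**}$ is the normal extension of a positive functional on $J/I$, so its support lies under the supremum of the minimal projections of this summand.
By~(1), the support is also orthogonal to each of them.
It is therefore zero, which proves~(3).

Assume~(3), and let $\sigma\leq\tau$ be a trace that vanishes on an ideal $I$ of finite codimension.
Since $A/I$ is scattered, we have $\sigma(1)=\sigma(1-z_I)\leq\tau(1-z_I)=0$.
This proves~(4).

Finally, assume that~(1) fails.
Let $e\in A^{**}$ be a minimal projection with $\tau(e)>0$, and let $c$ be its central cover.
In the type~I factor $cA^{**}$, all minimal projections have trace $\tau(e)$.
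As $\tau(c)$ is finite, we can identify $cA^{**}$ with some $M_n(\CC)$.
The ${}^*$-homomorphism $\rho\colon A\to cA^{**}$, $a\mapsto ca$, has weak*-dense range and is thus onto.
For $a\in A_+$, we have $\tau(c)\tr_n(\rho(a))=\tau(ca)\leq\tau(a)$.
This gives the last assertion, and it shows that~(4) fails.
\end{proof}

\begin{lma}
\label{prp:separable}
Let $\tau$ be a diffuse trace on a unital \ca{} $A$.
Then $\tau|_B$ is diffuse for some separable, unital sub-\ca{} $B\subseteq A$.
\end{lma}
\begin{proof}
Fix $m,n\geq1$.
The set $Z$ of all maps $\rho\colon A\to M_n(\CC)$ with $\|\rho(a)\|\leq\|a\|$ for $a\in A$ is compact in the topology of pointwise convergence.
For a separable, unital sub-\ca{} $C\subseteq A$, consider the closed set
\[
Z_C:=\big\{\rho\in Z:\rho|_C\text{ is a unital ${}^*$-homomorphism with }\tr_n\circ\rho|_C\leq m\tau|_C\big\}.
\]
These sets form a downward directed family, and their intersection is empty by condition~(4) of Lemma~\ref{prp:soft}.
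Hence, $Z_C=\emptyset$ for some $C=:C_{m,n}$.
Since a ${}^*$-homomorphism on $C_{m,n}$ can be extended by zero to a map in $Z$, there is no unital ${}^*$-homomorphism $\rho\colon C_{m,n}\to M_n(\CC)$ with $\tr_n\circ\rho\leq m\tau$.

Let $B$ be generated by all $C_{m,n}$.
Then $\tau|_B$ is diffuse by the last assertion of Lemma~\ref{prp:soft}.
\end{proof}

%==========================================================================
\section{Haar unitaries for diffuse traces}
\label{sec:Haar}

We now apply Theorem~\ref{prp:random} in the GNS-representation and deduce Thiel's theorem.
The routine passage between positive elements, unitaries and maximal abelian subalgebras is as in \cite[Proposition~4.9]{Thi}.

\begin{prp}
\label{prp:atomless}
Let $\tau$ be a diffuse trace on a \ca{} $A$.
Then some self-adjoint element of $A$ has diffuse distribution.
\end{prp}
\begin{proof}
First, let $A$ be separable, so that $H_\tau$ is separable as well.
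Choose self-adjoint elements $b_k\in A$ with dense linear span and $\|b_k\|\leq2^{-k}$.
By Lemma~\ref{prp:soft}, $\pi_\tau(A)''$ has no minimal projections.
Hence, by Theorem~\ref{prp:random}, for almost every $t$ the element $b:=\sum_kt_kb_k\in A$ acts on $H_\tau$ without eigenvalues.
Since $\mu_b$ is the spectral measure of $\pi_\tau(b)$ at $\xi_\tau$, it is diffuse.

In general, the trace $\tau$ on $\widetilde{A}$ is diffuse by Lemma~\ref{prp:soft}, because its GNS-representation also generates $\pi_\tau(A)''$.
By Lemma~\ref{prp:separable} and the separable case, some self-adjoint $b\in\widetilde{A}$ has diffuse distribution.
Subtracting a real scalar moves $b$ into $A$.
\end{proof}

\begin{thm}[Thiel]
\label{prp:main}
For a trace $\tau$ on a \ca{} $A$, these conditions are equivalent:
\begin{enumerate}
\item
$\tau$ is diffuse;
\item
$\pi_\tau(A)''$ is diffuse;
\item
$\tau$ is nowhere scattered;
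\item
zero is the only trace $\sigma\leq\tau$ that factors through a finite-dimensional quotient of $A$;
\item
some $a\in A_+$ has spectrum $[0,\|\tau\|]$, with $\mu_a$ equal to Lebesgue measure on this interval;
\item
$\widetilde{A}$ contains a Haar unitary;
\item
on some maximal abelian sub-\ca{} $C(X)\subseteq\widetilde{A}$, the trace $\tau$ is given by a diffuse measure;
\item
on some unital, abelian sub-\ca{} $C(X)\subseteq\widetilde{A}$, the trace $\tau$ is given by a diffuse measure.
\end{enumerate}
\end{thm}
\begin{proof}
All conditions are satisfied by the zero trace, so let $\tau\neq0$.
Lemma~\ref{prp:soft} gives the equivalence of (1)--(4), and (7) trivially implies~(8).

\emph{(1) implies~(5).}
Squaring the element from Proposition~\ref{prp:atomless}, we obtain $b\in A_+$ with $\mu_b$ diffuse.
The function $F(s):=\mu_b([0,s])$ on $[0,\|b\|]$ is continuous and nondecreasing, with $F(0)=0$ and $F(\|b\|)=\|\tau\|$.
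Thus, $a:=F(b)$ belongs to $A_+$ and $\|a\|\leq\|\tau\|$.
Given $r\in[0,\|\tau\|]$, let $s$ be the largest point with $F(s)=r$.
Then
\[
\mu_a([0,r])=\mu_b([0,s])=r.
\]
So $\mu_a$ is Lebesgue measure on $[0,\|\tau\|]$.
The spectrum of $a$ contains the support of $\mu_a$ and hence is the whole interval.

\emph{(5) implies~(6).}
The unitary $u:=\exp(2\pi ia/\|\tau\|)\in\widetilde{A}$ satisfies
\[
\tau(u^k)=\int_0^{\|\tau\|}e^{2\pi ikr/\|\tau\|}\,dr=0
\]
for every integer $k\neq0$.

\emph{(6) implies~(7).}
Take a maximal abelian sub-\ca{} $C(X)\subseteq\widetilde{A}$ containing a Haar unitary $u$, and let $\nu$ be the measure on $X$ that represents $\tau$.
Comparing Fourier coefficients, we see that $u\colon X\to\TT$ pushes $\nu$ forward to a multiple of arc length.
Hence, every fibre of $u$ is $\nu$-null, and so is every point of $X$.

\emph{(8) implies~(4).}
Let $\sigma\leq\tau$ be a trace that factors through a finite-dimensional quotient of $A$.
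Both the inequality and the factorization extend to $A^{**}$, and they then restrict to $C(X)$.
Thus, the measure on $X$ representing $\sigma$ is carried by a finite set and is dominated by a diffuse measure.
It is therefore zero, and $\|\sigma\|=\sigma(1)=0$.
\end{proof}

The elements $b_k$ in Theorem~\ref{prp:random} can be chosen freely, which gives control over the form of the resulting element.
We close with an illustration.

\begin{exa}
Let $G$ be a countably infinite group, and let $u_g$, for $g\in G$, be the unitaries of the left-regular representation.
They generate a diffuse von Neumann algebra; see \cite[Proposition~5.1]{Dyk}.
Fix any summable family of numbers $c_g>0$, and let $s_g$ and $t_g$ be independent and uniformly distributed in $[0,1]$.
By Theorem~\ref{prp:random}, the operator
\[
b:=\sum_{g\in G}c_g\big(s_g(u_g+u_g^*)+it_g(u_g-u_g^*)\big)
\]
almost surely has no eigenvalues on $\ell^2(G)$.
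In that case, if $F$ is its distribution function for the canonical trace, then $\exp(2\pi iF(b))$ is a Haar unitary in $C^*_{\mathrm{red}}(G)$.

The coefficients of $b$ may decay as fast as we like.
They cannot always be finitely supported, since for locally finite $G$ every element of $\CC[G]$ has finite spectrum; compare \cite[Example~8.2]{Thi}.
\end{exa}

\end{document}
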